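\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hypo}{Assumptions}[section]
\newtheorem{rem}[hypo]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\cL}{\mathcal L_\e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\hz}{\hat z_\e}
\newcommand{\Ho}{H^1_0(\om)}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{The friction limit of space dependent adhesion forces:\\
a short proof by stability and consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mili\v si\'c and Oelz proved that a delayed heat equation, whose kernel is the age distribution of transient elastic linkages, converges to a heat equation with a friction coefficient when the turnover parameter $\e$ tends to zero. We give a short, self-contained proof of their theorem. Its two steps are (i) a mean value inequality in time for the energy, which makes the delayed equation stable uniformly in $\e$, and (ii) the consistency of the delay operator on the limit solution. The delayed solution is never differentiated in time, and no Aubin--Lions argument is needed. The proof requires less of the data, and it gives strong convergence in $H^1_0$, uniformly in time.
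\end{abstract}

\section{Introduction}

\subsection{Biological and mathematical background}

A crawling cell grips its substrate through protein bonds that are continually created and broken. In the Filament Based Lamellipodium Model \cite{OSS,OS}, each bond is a spring anchored where the filament was when the bond formed. The total adhesion force is therefore a delay operator. If the bonds have life time of order $\e$ and stiffness of order $1/\e$, this operator formally becomes a friction term as $\e\to0$.

Mili\v si\'c and Oelz justified the limit for a single adhesion point in \cite{MO11,MO15}. In \cite{MO18} they added a space variable and a Laplacian. Their main convergence result, \cite[Theorem 5.3]{MO18}, is the subject of this note. Its proof goes by compactness. The solution is first shown to be differentiable in time with values in $H^2$. This permits an energy identity, and then a uniform $L^2$ bound on the velocity. A further $L^1$ estimate on the elongation of the bonds is derived from Kato's inequality up to the boundary \cite{BrPo}. It is paired with weighted estimates on the bond density to pass to the limit.

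Later work on related models keeps the velocity bound and the compactness argument. For delayed harmonic maps, Mili\v si\'c \cite{Mi} replaces the $L^1$ estimate by a transposition of the delay operator and an initial layer analysis. Mili\v si\'c and Souplet \cite{MS} treat a fourth order equation with a time independent kernel. They also obtain strong convergence in the energy space, in the $L^2$ sense in time, and note that this extends to \cite{MO18}. A delayed heat equation is analysed in the lecture notes \cite{Notes} as well.

Here we estimate the difference between the two solutions directly. One elementary inequality takes the place of the regularity theory, the energy identity, the velocity bound and the $L^1$ estimate.

\subsection{The mathematical framework}

Let $\om\subset\mathbb R^n$ be open and bounded, let $0<T<\infty$ and put $Q_T:=\om\times(0,T)$. The density $\rho_\e(x,a,t)$ of bonds of age $a>0$ solves
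\begin{equation}\label{eq.rho}
\left\{\begin{aligned}
&\e\dt\rho_\e+\partial_a\rho_\e+\zeta_\e\rho_\e=0,\qquad \rho_\e(x,a,0)=\rho_I(x,a),\\
&\rho_\e(x,0,t)=\beta_\e(x,t)\bigl(1-\mu_\e(x,t)\bigr),\qquad \mu_\e:=\int_0^\infty\rho_\e\,da .
\end{aligned}\right.
\end{equation}
The position $z_\e(x,t)$ of the binding sites solves
\begin{equation}\label{eq.z}
\cL z_\e=\Delta z_\e\ \text{ in }Q_T,\qquad z_\e=0\ \text{ on }\partial\om\times(0,T),\qquad z_\e=z_p\ \text{ for }t<0,
\end{equation}
where
\[
\cL w(x,t):=\frac1\e\int_0^\infty\bigl(w(x,t)-w(x,t-\e a)\bigr)\rho_\e(x,a,t)\,da .
\]
The limit problems are
\begin{equation}\label{eq.rho0}
\partial_a\rho_0+\zeta_0\rho_0=0,\qquad \rho_0(x,0,t)=\beta_0(1-\mu_0),\qquad \mu_0:=\int_0^\infty\rho_0\,da,
\end{equation}
and, with the friction coefficient $\mu_{1,0}:=\int_0^\infty a\rho_0\,da$,
\begin{equation}\label{eq.z0}
\mu_{1,0}\,\dt z_0=\Delta z_0\ \text{ in }Q_T,\qquad z_0=0\ \text{ on }\partial\om\times(0,T),\qquad z_0(\cdot,0)=z_p(\cdot,0).
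\end{equation}
We prove that $z_\e\to z_0$ in $C([0,T];\Ho)$. The argument has two ingredients.
\begin{enumerate}[(i)]
\item \emph{Stability.} Given a function $w$, let $E_w(t)$ be its Dirichlet energy plus the energy stored in its bonds. We evaluate the energy functional of time $t$ at the earlier positions $w(s)$, and average over a short window. This shows that $E_w(t)$ exceeds its mean over the window by at most twice a squared norm of the residual $\cL w-\Delta w$. The residual is not differentiated, so the inequality can be applied to $w=z_\e-z_0$.
\item \emph{Consistency.} The function $\cL z_0$ is a weighted average of time translates of the fixed function $\dt z_0\in L^2(Q_T)$. It converges strongly to $\mu_{1,0}\dt z_0$ by dominated convergence.
\end{enumerate}

The general plan is that of Lax and Richtmyer \cite{LR}. For a single adhesion point it was carried out in \cite{MO11}, by means of a comparison principle. The energy is the one of \cite{MO18}, and using an earlier position as a competitor is the basic device of De Giorgi's minimizing movements \cite{AGS}. To our knowledge, Lemma~\ref{lem.mean} and Theorem~\ref{thm.stab} are new.

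Section~\ref{sec.hyp} lists the hypotheses. Section~\ref{sec.ex} contains the routine construction of the solutions, so that nothing is quoted from \cite{MO18}. Stability is proved in Section~\ref{sec.en}, and consistency and the main result, Theorem~\ref{thm.main}, in Section~\ref{sec.cv}. Section~\ref{sec.load} adds a load. The appendix is needed only if the initial population is not bounded away from zero.

\section{Notation and hypotheses}\label{sec.hyp}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\om)$, and $s_+:=\max(s,0)$. The first Dirichlet eigenvalue of $-\Delta$ is $\lambda_1>0$. The variable $x$ is often omitted. Throughout, $0<\e\le T$, and $C$ denotes constants independent of $\e$.

\begin{hypo}\label{hyp.rates}
The rates are Borel functions with
\[
0<\beta_m\le\beta_\e(x,t)\le\beta_M,\qquad 0<\zeta_m\le\zeta_\e(x,a,t)\le\zeta_M .
\]
As $\e\to0$ they converge uniformly to functions $\beta_0,\zeta_0$ that are Lipschitz in $t$, uniformly in the other variables.
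\end{hypo}

\begin{hypo}\label{hyp.init}
The initial density $\rho_I\ge0$ is Borel, and $\mu_I(x):=\int_0^\infty\rho_I(x,a)\,da\in(0,1)$ for $x\in\om$.
\end{hypo}

\begin{hypo}\label{hyp.past}
The past datum $z_p$ is Borel, $z_*:=z_p(\cdot,0)$ belongs to $\Ho$, and for some constant $K$ and all $\e$,
\begin{equation}\label{eq.past}
\int_\om\int_0^\infty\rho_I(x,a)\,|z_p(x,-\e a)-z_*(x)|^2\,da\,dx\le K^2\e^2 .
\end{equation}
\end{hypo}

\begin{rem}
After a modification of the data on null sets, these conditions follow from those of \cite[Section 2]{MO18}. There one has $\int a^2\rho_I\,da\le c_2$ and $|z_p(x,t)-z_p(x,s)|\le C_{z_p}(x)|t-s|$ with $C_{z_p}\in L^2(\om)$, which gives \eqref{eq.past} with $K^2=c_2\|C_{z_p}\|^2$. We do not use their assumptions that $\Delta z_*\in L^1(\om)$, that $\partial\om$ is $C^{1,1}$, or that $\sup_x\rho_I$ has finite moments.
\end{rem}

\section{Existence and uniqueness}\label{sec.ex}

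\subsection{The linkage density}

We label each bond by its time of birth $s=t-\e a$. For $0\le t\le T$ and $s<t$, set
\[
k(x,s,t):=\e^{-2}\rho_\e\bigl(x,(t-s)/\e,t\bigr).
\]
Then
\begin{equation}\label{eq.Lk}
\cL w(t)=\int_{-\infty}^tk(s,t)\bigl(w(t)-w(s)\bigr)\,ds,\qquad \int_{-\infty}^tk(s,t)\,ds=\frac{\mu_\e(t)}\e .
\end{equation}
As in \cite{MO18}, problem \eqref{eq.rho} is understood along characteristics:
\begin{equation}\label{eq.char}
\e^2k(s,t)=\exp\Bigl(-\frac1\e\int_{s_+}^t\zeta_\e\Bigl(\frac{\tau-s}\e,\tau\Bigr)d\tau\Bigr)\times
\begin{cases}\beta_\e(s)(1-\mu_\e(s)),&s\ge0,\\ \rho_I(-s/\e),&s<0.\end{cases}
\end{equation}

\begin{prop}\label{prop.rho}
Problem \eqref{eq.rho} has a unique solution with $\mu_\e$ bounded. It is nonnegative, and with $\kappa:=\beta_m+\zeta_M$,
\begin{gather}
\e\dt\mu_\e=\beta_\e(1-\mu_\e)-\int_0^\infty\zeta_\e\rho_\e\,da,\label{eq.mass}\\
\mu_Ie^{-\kappa t/\e}+\frac{\beta_m}{\kappa}\bigl(1-e^{-\kappa t/\e}\bigr)\le\mu_\e(t)<1.\label{eq.mu}
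\end{gather}
\end{prop}

\begin{proof}
Inserting \eqref{eq.char} in the second identity of \eqref{eq.Lk} gives a linear Volterra equation of the second kind for $\mu_\e$, with bounded kernel and source. Picard iteration provides its unique bounded solution. Integrating $\e\dt k=-\zeta_\e k$ over $(s_+,t)$, and then over $s<t$, gives \eqref{eq.mass} in integrated form.

As long as $\mu_\e<1$, we have $\rho_\e\ge0$, hence $\e\dt(1-\mu_\e)\ge-\beta_M(1-\mu_\e)$. So $\mu_\e$ never reaches $1$. Finally, $\e\dt\mu_\e\ge\beta_m-\kappa\mu_\e$ gives the lower bound.
\end{proof}

We record three consequences. First, by \eqref{eq.char},
\begin{equation}\label{eq.k}
k(s,t)\le e^{-\zeta_m(t-\tau)/\e}\,k(s,\tau)\quad(s_+\le\tau\le t),\qquad\quad k(s,t)\le\beta_M\e^{-2}\quad(s\ge0).
\end{equation}
Second, taking $\tau=t-\e b$ in \eqref{eq.k} and integrating over $s<\tau$,
\begin{equation}\label{eq.R}
R_\e(b,t):=\int_b^\infty\rho_\e(a,t)\,da\le e^{-\zeta_mb}\qquad(0\le b\le t/\e).
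\end{equation}
Third, set $t_\e:=0$ if $\essinf\mu_I>0$, and $t_\e:=\e$ otherwise. By \eqref{eq.mu} there is $m>0$, independent of $\e$, such that
\begin{equation}\label{eq.m}
\mu_\e(\cdot,t)\ge m\quad\text{a.e. in }\om,\qquad t_\e\le t\le T .
\end{equation}

\subsection{The delayed equation}

A weak solution of \eqref{eq.z} is a function $z_\e\in L^\infty(0,T;\Ho)$, continued by $z_p$ for $t<0$, such that $\cL z_\e=\Delta z_\e$ in $H^{-1}(\om)$ for almost every $t$. In terms of $k$, condition \eqref{eq.past} reads
\begin{equation}\label{eq.pastk}
\int_\om\int_{-\infty}^0k(s,0)\,|z_p(s)-z_*|^2\,ds\,dx\le K^2\e .
\end{equation}

\begin{prop}\label{prop.z}
There is a unique weak solution. It belongs to $C([0,T];\Ho)$ and satisfies the equation for every $t\in[0,T]$.
\end{prop}

\begin{proof}
The equation can be written
\[
z(t)=\Bigl(\frac{\mu_\e(t)}\e-\Delta\Bigr)^{-1}\Bigl(\int_{-\infty}^0k(s,t)z_p(s)\,ds+\int_0^tk(s,t)z(s)\,ds\Bigr).
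\]
By Lax--Milgram and \eqref{eq.mass}, the inverse is a bounded operator from $L^2(\om)$ to $\Ho$ that depends continuously on $t$. For $z\in L^\infty(0,T;\Ho)$, both integrals belong to $C([0,T];L^2(\om))$, by \eqref{eq.k}, \eqref{eq.pastk} and dominated convergence. This is again a Volterra equation with bounded kernel, and Picard iteration applies.
\end{proof}

\subsection{The limit equations}

With $S(a,t):=\exp(-\int_0^a\zeta_0(\alpha,t)\,d\alpha)$, the solution of \eqref{eq.rho0} is $\rho_0=\beta_0S/(1+\beta_0\int_0^\infty S\,da)$. In particular $\mu_{1,0}$ lies between two positive constants.

\begin{prop}\label{prop.z0}
There is a unique $z_0\in L^\infty(0,T;\Ho)$ with $\dt z_0\in L^2(Q_T)$ and $z_0(0)=z_*$ such that
\begin{equation}\label{eq.weak}
\int_{Q_T}\bigl(\mu_{1,0}\,\dt z_0\,\varphi+\nabla z_0\cdot\nabla\varphi\bigr)\,dx\,dt=0\qquad\text{for all }\varphi\in L^2(0,T;\Ho).
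\end{equation}
Moreover $z_0\in C([0,T];\Ho)$.
\end{prop}

\begin{proof}
This is classical. Let $(\psi_j)$ be an orthonormal basis of Dirichlet eigenfunctions, with eigenvalues $\lambda_j$. Testing the Galerkin approximations with their time derivatives bounds them in $H^1(0,T;L^2(\om))\cap L^\infty(0,T;\Ho)$, and a weak limit is a solution.

For any solution, $y_j:=(z_0,\psi_j)$ satisfies $\lambda_jy_j=-(\mu_{1,0}\dt z_0,\psi_j)$. Hence $\sum_j\int_0^T|\lambda_jy_jy_j'|\,dt<\infty$, and the series $\sum_j\lambda_jy_j(t)^2$ converges uniformly on $[0,T]$. This gives continuity in $\Ho$ and the identity $\|\nabla z_0(t)\|^2+2\int_{Q_t}\mu_{1,0}|\dt z_0|^2=\|\nabla z_*\|^2$, which implies uniqueness.
\end{proof}

From now on $z_0$, like $z_\e$, is continued by $z_p$ for $t<0$.

\section{Energy estimates}\label{sec.en}

In this section $\e$ is fixed. We call \emph{trajectory} a measurable function $w$ on $\om\times(-\infty,T]$ such that $w\in C([0,T];\Ho)$ and $\int_\om\int_{-\infty}^0k(s,0)|w(s)|^2\,ds\,dx<\infty$. A jump at $t=0$ is allowed. The functions $z_\e$, $z_0$ and $z_\e-z_0$ are trajectories.

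Given a trajectory $w$, define for $t\in[0,T]$ and $\phi\in\Ho$
\begin{gather*}
\cE_t(\phi):=\|\nabla\phi\|^2+\int_\om\int_{-\infty}^tk(s,t)\,|\phi-w(s)|^2\,ds\,dx,\qquad E_w(t):=\cE_t(w(t)),\\
\|\phi\|_t^2:=\|\nabla\phi\|^2+\frac1\e\int_\om\mu_\e(t)\,\phi^2\,dx,\qquad r(t):=\cL w(t)-\Delta w(t)\in H^{-1}(\om).
\end{gather*}
Let $\|\cdot\|_{t,*}$ be the norm dual to $\|\cdot\|_t$. The functions $E_w(t)$ and $\|r(t)\|_{t,*}$ are measurable and bounded on $[0,T]$. Expanding the squares and using \eqref{eq.Lk} gives
\begin{equation}\label{eq.exp}
\cE_t(w(t)+\phi)=E_w(t)+2\langle r(t),\phi\rangle+\|\phi\|_t^2 .
\end{equation}

\subsection{The energy lies below its recent mean}

\begin{lem}\label{lem.mean}
Let $t\in[0,T]$ and $\gamma>0$ be such that $\|\phi\|_t^2\ge\gamma\|\phi\|^2$ for all $\phi\in\Ho$. Put $h:=\gamma\e^2/(2\beta_M)$. Then every trajectory satisfies
\[
E_w(t)\le\frac1h\int_{t-h}^tE_w(s_+)\,ds+2\|r(t)\|_{t,*}^2 .
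\]
\end{lem}

\begin{proof}
For $s<t$ put $\phi(s):=w(s_+)-w(t)$. We bound $\cE_t(w(s_+))$ from both sides. By \eqref{eq.exp} and Young's inequality,
\[
\cE_t(w(s_+))\ge E_w(t)-2\|r(t)\|_{t,*}^2+\frac\gamma2\|\phi(s)\|^2 .
\]
For the upper bound, split the bonds according to their time of birth $\sigma$ and use \eqref{eq.k}. If $\sigma<s_+$, then $k(\sigma,t)\le k(\sigma,s_+)$. If $\sigma>s_+$, then $k(\sigma,t)\le\beta_M\e^{-2}=\gamma/(2h)$. Therefore
\[
\cE_t(w(s_+))\le E_w(s_+)+\frac{\gamma}{2h}\int_s^t\|\phi(s)-\phi(\sigma)\|^2\,d\sigma .
\]
Now integrate both bounds over $s\in(t-h,t)$. Since
\[
\int_{t-h}^t\int_s^t\|\phi(s)-\phi(\sigma)\|^2\,d\sigma\,ds
=h\int_{t-h}^t\|\phi(s)\|^2\,ds-\Bigl\|\int_{t-h}^t\phi(s)\,ds\Bigr\|^2\le h\int_{t-h}^t\|\phi(s)\|^2\,ds,
\]
the term containing $\phi$ in the upper bound is absorbed by the one in the lower bound.
\end{proof}

\subsection{Stability in the energy norm}

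\begin{thm}\label{thm.stab}
Let $t_0\in[0,T]$, and suppose that $\|\phi\|_t^2\ge\gamma\|\phi\|^2$ for all $\phi\in\Ho$ and $t\in[t_0,T]$, with $\gamma>0$. Then, for every trajectory and every $t\in[t_0,T]$,
\[
E_w(t)\le\sup_{[0,t_0]}E_w+2\|r(t)\|_{t,*}^2+\frac{16\beta_M}{\gamma\e^2}\int_{t_0}^t\|r(s)\|_{s,*}^2\,ds .
\]
\end{thm}

\begin{proof}
Put $g(t):=2\|r(t)\|_{t,*}^2$. Let $F:=(E_w-\sup_{[0,t_0]}E_w)_+$ on $[t_0,T]$, and $F:=0$ before $t_0$. By Lemma~\ref{lem.mean},
\begin{equation}\label{eq.F}
F(t)\le\frac1h\int_{t-h}^tF(s)\,ds+g(t),\qquad t_0\le t\le T .
\end{equation}
Integrating over $(t_0,\tau)$ and using Fubini's theorem, we get
\[
\int_{t_0}^\tau\Bigl(1-\frac{\tau-s}h\Bigr)_+F(s)\,ds\le\int_{t_0}^\tau g,
\qquad\text{hence}\qquad \int_{\tau-h/2}^\tau F\le2\int_{t_0}^\tau g .
\]
Use this with $\tau=t$ and, if $t-h/2>t_0$, with $\tau=t-h/2$. It gives $\int_{t-h}^tF\le4\int_{t_0}^tg$, which we insert in \eqref{eq.F}.
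\end{proof}

\section{Convergence as $\e$ tends to zero}\label{sec.cv}

\subsection{The linkages}

Convergence of the density was first proved in \cite{MO11}, with a Lyapunov functional. We need only a pointwise version, which follows from a half-relaxed limit in the manner of Barles and Perthame \cite{BaPe}.

\begin{lem}\label{lem.rho}
For every $(x,t)\in Q_T$, $\int_0^\infty|\rho_\e(x,a,t)-\rho_0(x,a,t)|\,da\to0$ as $\e\to0$.
\end{lem}

\begin{proof}
Fix $(x,t)$, and let $\beta_0$, $\mu_0$, $\zeta_0(a)$, $S(a)$, $\rho_0(a)$ denote the values at this point. All limits are taken as $(\e,s)\to(0,t)$. Put $d_\e(s):=\mu_\e(s)-\mu_0$ and $\ell:=\limsup|d_\e(s)|\le1$.

For fixed $a$, formula \eqref{eq.char} and Assumptions~\ref{hyp.rates} give $\limsup|\rho_\e(a,s)-\rho_0(a)|\le\ell\beta_0S(a)$. For $a<s/\e$ we have $\rho_\e(a,s)\le\beta_Me^{-\zeta_ma}$, and by \eqref{eq.R} the remaining ages carry a mass at most $e^{-\zeta_ms/\e}\to0$. Since $\int_0^\infty\zeta_0S\,da=1$, Fatou's lemma yields
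\begin{equation}\label{eq.fatou}
\limsup\int_0^\infty\zeta_0(a)\,|\rho_\e(a,s)-\rho_0(a)|\,da\le\ell\beta_0 .
\end{equation}
It thus suffices to show that $\ell=0$. Subtracting $0=\beta_0(1-\mu_0)-\int_0^\infty\zeta_0\rho_0\,da$ from \eqref{eq.mass}, we find
\[
\e d_\e'(s)+(\beta_0+\zeta_m)\,d_\e(s)=-\int_0^\infty(\zeta_0(a)-\zeta_m)\bigl(\rho_\e(a,s)-\rho_0(a)\bigr)\,da+o(1).
\]
Let $\eta>0$. By \eqref{eq.fatou}, there is $\delta\in(0,t)$ such that the right side has modulus at most $\ell\beta_0+\eta$ when $\e<\delta$ and $|s-t|<\delta$. Integration from $t-\delta$ gives
\[
|d_\e(s)|\le e^{-(\beta_0+\zeta_m)(s-t+\delta)/\e}+\frac{\ell\beta_0+\eta}{\beta_0+\zeta_m}.
\]
Hence $\ell\le\ell\beta_0/(\beta_0+\zeta_m)$, and so $\ell=0$.
\end{proof}

\subsection{The delay operator}

Put $v:=\dt z_0\in L^2(Q_T)$, continued by zero for $t<0$. Let $\omega(\e)$ be the supremum of $\int_J\|v\|^2dt$ over the intervals $J\subset[0,T]$ of length at most $\e$. Then $\omega(\e)\to0$.

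\begin{lem}\label{lem.cons}
The residual $r_\e:=\Delta z_0-\cL z_0$ satisfies
\[
\|r_\e\|_{L^2(Q_T)}\to0\qquad\text{and}\qquad\sup_{t_\e\le t\le T}\|r_\e(t)\|_{t,*}\to0 .
\]
\end{lem}

\begin{proof}
We have $z_0(t)-z_0((t-\e a)_+)=\e\int_0^av(t-\e b)\,db$. By Fubini's theorem,
\begin{equation}\label{eq.Lz0}
\cL z_0(t)=\int_0^\infty R_\e(b,t)\,v(t-\e b)\,db+P_\e(t),\qquad
P_\e(t):=\int_{-\infty}^0k(s,t)\bigl(z_*-z_p(s)\bigr)\,ds .
\end{equation}
By \eqref{eq.k}, \eqref{eq.pastk} and Cauchy--Schwarz, $\|P_\e(t)\|\le Ke^{-\zeta_mt/\e}$. So $P_\e\to0$ in $L^2(Q_T)$.

Fix $b$ and put $R_0(b,t):=\int_b^\infty\rho_0\,da$. By Lemma~\ref{lem.rho}, $R_\e(b,\cdot)\to R_0(b,\cdot)$ pointwise on $Q_T$, with values in $[0,1]$. Translations are continuous in $L^2$, so
\[
R_\e(b,\cdot)\,v(\cdot-\e b)\to R_0(b,\cdot)\,v\quad\text{in }L^2(Q_T).
\]
By \eqref{eq.R}, the norm of the left side is at most $e^{-\zeta_mb}\|v\|_{L^2(Q_T)}$. Since $\int_0^\infty R_0\,db=\mu_{1,0}$, dominated convergence in $b$ gives $\cL z_0\to\mu_{1,0}v=\Delta z_0$ in $L^2(Q_T)$. This is the first claim.

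For the second, note that \eqref{eq.m} gives, for $t\ge t_\e$,
\begin{equation}\label{eq.dual}
\|f\|_{t,*}\le\sqrt{\e/m}\,\|f\|\qquad(f\in L^2(\om)).
\end{equation}
Let $\bar z$ be the mean of $z_0$ over an interval of length $\e$ in $[0,T]$ that contains $t$. Then
\[
\|r_\e(t)\|_{t,*}\le\|\nabla(z_0(t)-\bar z)\|+\sqrt{\e/m}\,\bigl(\|\Delta\bar z\|+\|\cL z_0(t)\|\bigr).
\]
The first term tends to zero uniformly in $t$, because $z_0\in C([0,T];\Ho)$. Next, $\Delta\bar z$ is a mean of $\mu_{1,0}v$, so $\|\Delta\bar z\|\le C\sqrt{\omega(\e)/\e}$. Finally, cutting the $b$-integral in \eqref{eq.Lz0} into unit intervals and using \eqref{eq.R} gives $\|\cL z_0(t)\|\le C\sqrt{\omega(\e)/\e}+K$. The second claim follows.
\end{proof}

\subsection{The positions}

\begin{thm}\label{thm.main}
Under Assumptions~\ref{hyp.rates}, \ref{hyp.init} and \ref{hyp.past}, let $z_\e$ be the weak solution of \eqref{eq.z}. Let $z_0\in C([0,T];\Ho)$, with $\dt z_0\in L^2(Q_T)$, be the solution of \eqref{eq.z0} in the sense of \eqref{eq.weak}. Then
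\[
\lim_{\e\to0}\ \sup_{0\le t\le T}\|z_\e(t)-z_0(t)\|_{\Ho}=0 .
\]
\end{thm}

\begin{proof}
The error $\hz:=z_\e-z_0$ is a trajectory that vanishes for $t<0$, and $\cL\hz-\Delta\hz=r_\e$. Apply Theorem~\ref{thm.stab} with $t_0=t_\e$ and $\gamma=m/\e$, and use \eqref{eq.dual}:
\[
\sup_{[0,T]}\|\nabla\hz\|^2\le\sup_{[0,T]}E_{\hz}\le\sup_{[0,t_\e]}E_{\hz}+2\sup_{t_\e\le t\le T}\|r_\e(t)\|_{t,*}^2+\frac{16\beta_M}{m^2}\,\|r_\e\|_{L^2(Q_T)}^2 .
\]
The last two terms tend to zero by Lemma~\ref{lem.cons}.

If $\essinf\mu_I>0$, then $t_\e=0$. As $\hz$ has zero past, $E_{\hz}(0)=\|\hz(0)\|_0^2=\langle r_\e(0),\hz(0)\rangle$. Thus $E_{\hz}(0)\le\|r_\e(0)\|_{0,*}^2\to0$, again by Lemma~\ref{lem.cons}. If $\essinf\mu_I=0$, the first term tends to zero by Lemma~\ref{lem.layer}.
\end{proof}

This contains \cite[Theorem 5.3]{MO18}. The test functions used there, the elements of $H^1(Q_T)$ that vanish on $\partial\om\times(0,T)$, are admissible in \eqref{eq.weak}. The convergence obtained there is strong in $C([0,T];L^2(\om))$ and weak for the gradients. The uniform bounds on the velocity and on the elongation are separate statements of \cite{MO18}, which we neither use nor reprove.

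\section{An external load}\label{sec.load}

Suppose that $\essinf\mu_I>0$, and add $\cS\in C([0,T];L^2(\om))$ to the right sides of \eqref{eq.z} and \eqref{eq.z0}. The solutions are constructed as in Section~\ref{sec.ex}. The residual of the error becomes $r_\e=\Delta z_0+\cS-\cL z_0$, which still equals $\mu_{1,0}v-\cL z_0$ for almost every $t$. So the first claim of Lemma~\ref{lem.cons} is unchanged. By \eqref{eq.dual}, the bound proving the second claim gains only a term $C\sqrt\e\,\sup_t\|\cS(t)\|$. Theorem~\ref{thm.main} therefore remains true, with no assumption on $\dt\cS$.

\appendix
\section{Initial populations that are not bounded away from zero}

The estimates of \cite{MO18} use a positive constant that bounds $\mu_\e$ from below at all times. This amounts to $\essinf\mu_I>0$, whereas the hypotheses there state only that $\mu_I>0$ almost everywhere. The next lemma covers the remaining case.

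\begin{lem}\label{lem.layer}
Under Assumptions~\ref{hyp.rates}, \ref{hyp.init} and \ref{hyp.past}, $\sup_{[0,\e]}E_{\hz}\to0$ as $\e\to0$.
\end{lem}

\begin{proof}
Write $E_w=\|\nabla w\|^2+B_w$, so that $B_{\hz}\le2B_{z_\e}+2B_{z_0}$. Choose arbitrary times $\tau_\e\in[0,\e]$. It suffices to show that $E_{\hz}(\tau_\e)\to0$.

The trajectory $z_\e$ has zero residual. Theorem~\ref{thm.stab} with $t_0=0$ and $\gamma=\lambda_1$, followed by \eqref{eq.exp} and \eqref{eq.pastk}, gives
\begin{equation}\label{eq.A1}
E_{z_\e}(\tau_\e)\le E_{z_\e}(0)\le\cE_0(z_*)\le\|\nabla z_*\|^2+K^2\e .
\end{equation}
For $s<\tau_\e$ we have $|z_0(\tau_\e)-z_0(s)|\le\int_0^\e|v|\,dt+\mathbf 1_{s<0}\,|z_*-z_p(s)|$. By \eqref{eq.Lk}, \eqref{eq.k} and \eqref{eq.pastk},
\begin{equation}\label{eq.A2}
B_{z_0}(\tau_\e)\le2\omega(\e)+2K^2\e\to0 .
\end{equation}
In particular $E_{\hz}(\tau_\e)$ is bounded. Keeping only the bonds born before time $0$ and using \eqref{eq.char}, we get
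\[
\int_\om\mu_I\,|\hz(\tau_\e)|^2\,dx\le\e\,e^{\zeta_M}B_{\hz}(\tau_\e)\to0 .
\]
Since $\mu_I>0$, the only weak limit point of the bounded family $\hz(\tau_\e)$ in $\Ho$ is $0$. Also $z_0(\tau_\e)\to z_*$ strongly in $\Ho$. At time $\tau_\e$, \eqref{eq.A1} now yields
\[
\|\nabla\hz\|^2+B_{z_\e}=E_{z_\e}-\|\nabla z_0\|^2-2(\nabla z_0,\nabla\hz)\le o(1).
\]
Together with \eqref{eq.A2}, this proves the lemma.
\end{proof}

\end{document}
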